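\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Ke}{\mathcal{K}_e^n}
\newcommand{\Fn}{\mathcal{F}_n}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}

\begin{center}
{\large\bf The number of solutions to the even\\ dual Orlicz--Minkowski problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:} Let $\log\varphi(t)$ be concave in $\log t$. We prove that the dual Orlicz curvature measure $\tC_\varphi$ determines origin-symmetric convex bodies in $\R^n$ if and only if $\varphi$ is strictly monotone and $t^{-n}\varphi(t)$ is strictly decreasing. We also find the exact number of origin-symmetric solutions to the Gaussian log-Minkowski problem, and to the $L_p$ Gaussian Minkowski problem with $0<p<1$, for every even measure. The common tool is a consequence of the logarithmic Brunn--Minkowski inequality: any two solutions are nested.
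\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}
\vskip 5pt

We work in $\R^n$, $n\ge2$, with unit ball $B^n$ and unit sphere $\Sn$. Let $\Ko$ be the class of compact convex sets having the origin as an interior point, and let $\Ke$ consist of its \emph{origin-symmetric} members. A body $K\in\Ko$ has \emph{support function} $h_K(u)=\max_{x\in K}x\cdot u$ and \emph{radial function} $\rho_K(\theta)=\max\{r:r\theta\in K\}$. For almost every $\theta\in\Sn$, it has exactly one outer unit normal $\alpha_K(\theta)$ at the point $\rho_K(\theta)\theta$.

In 2018, Zhu, Xing and Ye \cite{ZXY} introduced the \emph{dual Orlicz curvature measures}. For a continuous function $\varphi:(0,\infty)\to(0,\infty)$, these are given by
\[
\tC_\varphi(K,\eta)=\frac1n\int_{\alpha_K^{-1}(\eta)}\varphi(\rho_K(\theta))\,d\theta,\quad\text{for Borel }\eta\subset\Sn .
\]
The total mass $\tV_\varphi(K)=\frac1n\int_{\Sn}\varphi(\rho_K)\,d\theta$ is the \emph{dual Orlicz quermassintegral} of $K$. The powers $\varphi(t)=t^q$ yield the dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ}, among which is the cone-volume measure ($q=n$). Non-homogeneous $\varphi$ yield the Gaussian cone measure and the cone-volume measures of spherical and hyperbolic space.

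\vskip3pt
The \emph{dual Orlicz--Minkowski problem} concerns the existence and uniqueness of a body $K$ with
\begin{equation}\label{problem}
\tC_\varphi(K,\cdot)=\mu,
\end{equation}
where $\mu$ is a given finite Borel measure on $\Sn$. In the \emph{even} problem, $\mu$ is even and $K$ is sought in $\Ke$.
\vskip3pt

Existence, usually up to a constant factor in \eqref{problem}, was studied in \cite{ZXY}, by Xing and Ye \cite{XingYe}, by Gardner, Hug, Weil, Xing and Ye \cite{GHWXY,GHXY}, and by Liu and Lu \cite{LiuLu}. The usual route to uniqueness is a comparison argument, as in \cite{GHWXY} and in Zhao's theorem \cite{Zhao} for $q<0$. For \eqref{problem}, this requires $\varphi$ to be decreasing.

For increasing $\varphi$, progress has centered on the powers $t^q$. Xiong and Yang \cite{XiongYang} proved that uniqueness in the even problem fails for $q>n$. For $0<q<n$, they derived uniqueness from the logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} with its equality conditions, and so settled the planar case. The conjectured inequality has since been proved in all dimensions in a preprint of OpenAI \cite{OpenAI}. Liu, Sun and Xiong \cite{LSX} extended it to centered bodies and characterized equality, and Liu, Lu and Sun \cite{LLS} obtained uniqueness for several other homogeneous functionals. Homogeneity matters in such arguments, because it lets one read off the underlying functional from the total mass of $\mu$. As far as we know, uniqueness in \eqref{problem} for arbitrary even measures has been open for non-homogeneous increasing $\varphi$.

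Call $\varphi$ \emph{geometrically concave} if $s\mapsto\log\varphi(e^s)$ is concave. This class contains all powers, and our first theorem settles the uniqueness question in it. We say that $\tC_\varphi$ is \emph{injective on $\Ke$} if distinct bodies of $\Ke$ have distinct measures.

\begin{theorem}\label{unique}
Let $\varphi$ be geometrically concave. Then $\tC_\varphi$ is injective on $\Ke$ if and only if $\varphi$ is strictly monotone and $t^{-n}\varphi(t)$ is strictly decreasing.
\end{theorem}

In particular, the cone-volume measure determines symmetric convex bodies in the sphere, but not in hyperbolic space; see Remark \ref{spaceforms}. We do not classify the remaining functions $\varphi$ in a fixed dimension. However, geometric concavity is necessary if the weight $t^{-n}\varphi(t)$ is to work in high dimensions.

\begin{theorem}\label{necessary}
Let $g:(0,\infty)\to(0,\infty)$ be continuous, and put $\varphi_n(t)=t^ng(t)$. If $\tC_{\varphi_n}$ is injective on $\Ke$ for infinitely many $n$, then $g$ is geometrically concave.
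\end{theorem}

Thus $\tC_{\varphi_n}$ is injective for all large $n$ exactly when $g$ is geometrically concave and strictly decreasing, and $t^mg(t)$ is increasing for some $m$.

When $\varphi$ is not monotone, one asks how many solutions there are. For $p\ge0$, write
\[
d\tC_{p,\varphi}(K,\cdot)=h_K^{-p}\,d\tC_\varphi(K,\cdot).
\]
If $\varphi(t)=t^ne^{-t^2/2}$, this is a constant multiple of the \emph{$L_p$ Gaussian surface area measure}, and prescribing it for $p=0$ is the \emph{Gaussian log-Minkowski problem}. Huang, Xi and Zhao \cite{HXZ} for $p=1$, and Liu \cite{Liu} for $p\ge1$, proved uniqueness among bodies of Gaussian volume at least $\frac12$. Constant data were treated by Chen, Hu, Liu and Zhao \cite{CHLZ} and by Ivaki and Milman \cite{IM}. Further work on Gaussian and weighted problems includes \cite{FHX,Hu,KL,LLT,WLog}. For $0\le p<1$, we count the origin-symmetric solutions without any restriction on their volume or regularity.

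\begin{theorem}\label{count}
Let $0\le p<1$ and $\varphi(t)=t^ng(t)$, where $g:[0,\infty)\to(0,\infty)$ is continuous, strictly decreasing and log-concave. Let $\mu$ be a finite even Borel measure on $\Sn$ that is not concentrated on a great subsphere. Then there is $\tau_*\in(0,\infty)$ such that the equation
\[
\tC_{p,\varphi}(K,\cdot)=\tau\mu,\qquad K\in\Ke,
\]
has exactly two solutions if $0<\tau<\tau_*$, exactly one if $\tau=\tau_*$, and none if $\tau>\tau_*$.
\end{theorem}

A measure concentrated on a great subsphere admits no solution (Lemma \ref{inclusion}), so all even measures are covered. No subspace concentration condition appears, even for $p=0$.

The proofs of Theorems \ref{unique} and \ref{count} replace homogeneity by an ordering of the solutions. Let $\Fn$ be the class of geometrically concave $\varphi$ such that $\varphi(0+)=0$ and $t^{-n}\varphi(t)$ is strictly decreasing.

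\begin{theorem}\label{nested}
Let $\varphi\in\Fn$, $p\ge0$ and $K,L\in\Ke$. If $\tC_{p,\varphi}(K,\cdot)=\tC_{p,\varphi}(L,\cdot)$, then $K\subset L$ or $L\subset K$.
\end{theorem}

This in turn rests on an inequality. A function $\varphi\in\Fn$ is bounded near $0$ by a multiple of a positive power of $t$, so we may define
\[
\Phi(r)=\int_0^r\varphi(t)\,\frac{dt}{t}.
\]
For a positive continuous function $h$ on $\Sn$, let $[h]=\{x:x\cdot u\le h(u)\text{ for all }u\in\Sn\}$ be its \emph{Wulff shape}.

\begin{theorem}\label{logBM}
If $\varphi\in\Fn$, $K,L\in\Ke$ and $0<\lambda<1$, then
\[
\tV_\Phi([h_K^{1-\lambda}h_L^\lambda])\ge\tV_\Phi(K)^{1-\lambda}\tV_\Phi(L)^\lambda .
\]
If $\tV_\Phi(K)=\tV_\Phi(L)$ and $K\ne L$, the inequality is strict for $\lambda=\frac12$.
\end{theorem}

The inequality is transferred from volume by truncation and the one-dimensional Pr\'ekopa--Leindler inequality. This method is due to Saroglou \cite{Saroglou} for log-concave measures and to Xiong and Yang \cite{XiongYang} for dual quermassintegrals. Our radial weights are of the kind considered by Cordero-Erausquin and Rotem \cite{CR}. We obtain strictness by perturbing the Euclidean ball, so the equality cases for volume are not needed.

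Section 2 gathers the tools. Section 3 contains the proofs of Theorems \ref{logBM} and \ref{nested} and of the sufficiency in Theorem \ref{unique}. The necessity and Theorem \ref{necessary} are proved in Section 4, and Theorem \ref{count} in Section 5.

\vskip 20pt
\section{\bf Preliminaries}
\vskip 5pt

We refer to Schneider \cite{Sch} for background. Write $V_n$ for volume, $\omega_n=V_n(B^n)$, and $|\mu|$ for the total mass of $\mu$. Convergence of bodies refers to the Hausdorff metric. The Wulff shape $[h]$ depends continuously on $h$, and $h_{[h]}\le h$. Every boundary point of $K=[h]$ lies on one of the defining hyperplanes. Hence, whenever $u=\alpha_K(\theta)$ is defined,
\begin{equation}\label{contact}
h(u)=h_K(u)=\rho_K(\theta)\,\theta\cdot u .
\end{equation}

Throughout, $g(t)=t^{-n}\varphi(t)$. If $\nu_K$ denotes the Gauss map, the substitution $x=\rho_K(\theta)\theta$ gives
\begin{equation}\label{boundary}
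\tC_\varphi(K,\eta)=\frac1n\int_{\nu_K^{-1}(\eta)}\big(x\cdot\nu_K(x)\big)\,g(|x|)\,d\Hn(x).
\end{equation}
For $\varphi\in\Fn$, polar coordinates give
\begin{equation}\label{volume}
\tV_\Phi(K)=\frac1n\int_Kg(|x|)\,dx .
\end{equation}

\begin{lemma}\label{inclusion}
Let $K,L\in\Ko$. If $h_L\le h_K$ almost everywhere with respect to $\tC_\varphi(K,\cdot)$, then $L\subset K$. In particular, $\tC_\varphi(K,\cdot)$ is not concentrated on a great subsphere.
\end{lemma}

\begin{proof}
For almost every $\theta$, the normal $u=\alpha_K(\theta)$ satisfies $\rho_L(\theta)\,\theta\cdot u\le h_L(u)\le h_K(u)$. By \eqref{contact} and continuity, $\rho_L\le\rho_K$. For the last assertion, take $L=K+[-e,e]$ with $e\in\Sn$.
\end{proof}

Two pointwise facts are proved in \cite[Sections 2 and 4]{HLYZ}. If $K_j\to K$ in $\Ko$, then $\alpha_{K_j}\to\alpha_K$ almost everywhere. If $\log h_t=\log h+tf+o(t)$ uniformly on $\Sn$, all functions being continuous, then $t^{-1}\log(\rho_{[h_t]}/\rho_{[h]})$ stays bounded and tends to $f\circ\alpha_{[h]}$ almost everywhere as $t\to0$. Dominated convergence turns them into the next lemma; see also \cite{ZXY,GHWXY}.

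\begin{lemma}\label{variation}
The measure $\tC_\varphi(K,\cdot)$ is weakly continuous in $K\in\Ko$. If $\varphi\in\Fn$ and $h_t$ is as above, then
\begin{equation}\label{firstvar}
\frac{d}{dt}\tV_\Phi([h_t])\Big|_{t=0}=\int_{\Sn}f\,d\tC_\varphi([h],\cdot).
\end{equation}
\end{lemma}

Consequently, $(a,b)\mapsto\tV_\Phi([he^{af_1+bf_2}])$ is of class $C^1$ for continuous $f_1,f_2$.

The one deep result that we use is the logarithmic Brunn--Minkowski inequality for volume, quoted from the preprints \cite{OpenAI,LSX}.

\begin{theorem}[\cite{OpenAI}; see also \cite{LSX}]\label{volumeBM}
For $K,L\in\Ke$ and $0<\lambda<1$,
\[
V_n([h_K^{1-\lambda}h_L^\lambda])\ge V_n(K)^{1-\lambda}V_n(L)^\lambda .
\]
\end{theorem}

\begin{lemma}[Pr\'ekopa--Leindler; see {\cite[Section 7.1]{Sch}}]\label{PL}
Let $0<\lambda<1$, and let $A_0,A_1,A_\lambda$ be nonnegative integrable functions on $\R^k$ with $A_\lambda((1-\lambda)x+\lambda y)\ge A_0(x)^{1-\lambda}A_1(y)^\lambda$ for all $x,y$. Then $\int A_\lambda\ge(\int A_0)^{1-\lambda}(\int A_1)^\lambda$.
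\end{lemma}

\vskip 10pt
\section{\bf The uniqueness}
\vskip 5pt

\begin{proof}[Proof of Theorem \ref{logBM}]
We let the Euclidean ball vary as well. For $K,Q\in\Ke$, let $\|\cdot\|_Q$ be the norm with unit ball $Q$, and put
\begin{equation}\label{W}
W(K,Q)=\frac1n\int_Kg(\|x\|_Q)\,dx=\frac1n\int_{\Sn}\rho_Q^n\,\Phi\Big(\frac{\rho_K}{\rho_Q}\Big)\,d\theta .
\end{equation}
Then $W(K,B^n)=\tV_\Phi(K)$. Since $g$ is decreasing, $W$ is increasing in $Q$.

\textbf{Step 1.} Prove a joint inequality for $W$.

Given $K_0,K_1,Q_0,Q_1\in\Ke$, set $K_\lambda=[h_{K_0}^{1-\lambda}h_{K_1}^\lambda]$ and $Q_\lambda=[h_{Q_0}^{1-\lambda}h_{Q_1}^\lambda]$. We claim that
\begin{equation}\label{joint}
W(K_\lambda,Q_\lambda)\ge W(K_0,Q_0)^{1-\lambda}W(K_1,Q_1)^\lambda .
\end{equation}
Choose $R$ with $K_i\subset RQ_i$ for $i\in\{0,\lambda,1\}$. With the convention $\sup\emptyset=0$, define
\[
r(s)=\sup\{t\in(0,R]:g(t)>e^{-s}\},\qquad A_i(s)=e^{-s}V_n(K_i\cap r(s)Q_i).
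\]
Fubini's theorem gives $\int_\R A_i=nW(K_i,Q_i)$.

Let $s_0,s_1\in\R$, $s_\lambda=(1-\lambda)s_0+\lambda s_1$ and $r_i=r(s_i)$, and suppose that $r_0,r_1>0$. Since $g$ is geometrically concave, $r_\lambda\ge r_0^{1-\lambda}r_1^\lambda$. Therefore
\[
\big[h_{K_0\cap r_0Q_0}^{1-\lambda}\,h_{K_1\cap r_1Q_1}^{\lambda}\big]\subset K_\lambda\cap r_\lambda Q_\lambda ,
\]
and Theorem \ref{volumeBM} yields $A_\lambda(s_\lambda)\ge A_0(s_0)^{1-\lambda}A_1(s_1)^\lambda$. This is also true if $r_0r_1=0$. Lemma \ref{PL} now gives \eqref{joint}. The case $Q_0=Q_1=B^n$ is the inequality of the theorem.

\textbf{Step 2.} Prove the strictness.

Suppose that $\tV_\Phi$ takes the same value $v$ at $K$, at $L$ and at $[\sqrt{h_Kh_L}]$. Let $\xi$ be an even function on $\Sn$ with Lipschitz constant $\ell$, and let $B_\varepsilon=[e^{\varepsilon\xi}]$ for $\varepsilon\in\R$. We have
\[
\log\rho_{B_\varepsilon}(\theta)=\min_{u\cdot\theta>0}\big(\varepsilon\xi(u)-\log(u\cdot\theta)\big)
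\quad\text{and}\quad-\log(u\cdot\theta)\ge\tfrac12|u-\theta|^2 .
\]
It follows that
\begin{equation}\label{ball}
\varepsilon\xi-\tfrac12\ell^2\varepsilon^2\le\log\rho_{B_\varepsilon}\le\varepsilon\xi .
\end{equation}
Since $h_{B_\varepsilon}h_{B_{-\varepsilon}}\le1$, \eqref{joint} gives $W(K,B_\varepsilon)W(L,B_{-\varepsilon})\le v^2$, with equality at $\varepsilon=0$. By \eqref{W} and \eqref{ball}, the left side is differentiable at $0$. Its derivative must vanish, that is,
\[
\int_{\Sn}\xi\,\big(\Lambda(\rho_K)-\Lambda(\rho_L)\big)\,d\theta=0,
\]
where
\[
\Lambda(r)=n\Phi(r)-\varphi(r)=n\int_0^rt^{n-1}\big(g(t)-g(r)\big)\,dt .
\]
As $\xi$ is arbitrary and the radial functions are even and continuous, $\Lambda(\rho_K)=\Lambda(\rho_L)$. Since $g$ is strictly decreasing, $\Lambda$ is strictly increasing. Hence $K=L$.
\end{proof}

Because $h_{[h]}\le h$, Theorem \ref{logBM} can be restated as follows.

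\begin{lemma}\label{concave}
For $\varphi\in\Fn$, the functional $f\mapsto\log\tV_\Phi([e^f])$ is concave on the even continuous functions on $\Sn$. If it is constant on the segment from $f_0$ to $f_1$, then $[e^{f_0}]=[e^{f_1}]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nested}]
Let $w=\log(h_L/h_K)$, with positive and negative parts $w_+$ and $w_-$. Assume that neither body contains the other. By Lemma \ref{inclusion}, the numbers
\[
m_1=\int_{\Sn}w_+\,d\tC_\varphi(K,\cdot),\qquad m_2=\int_{\Sn}w_-\,d\tC_\varphi(L,\cdot)
\]
are positive. The hypothesis reads $d\tC_\varphi(L,\cdot)=e^{pw}\,d\tC_\varphi(K,\cdot)$, so
\begin{equation}\label{masses}
\int_{\Sn}w_+\,d\tC_\varphi(L,\cdot)\ge m_1,\qquad\int_{\Sn}w_-\,d\tC_\varphi(K,\cdot)\ge m_2 .
\end{equation}

\textbf{Step 1.} Embed $K$ and $L$ in a two-parameter family.

For $z=(a,b)\in\R^2$, put
\[
h_z=\min\{h_K,h_L\}\,e^{aw_++bw_-},\qquad P_z=[h_z],\qquad G(z)=\tV_\Phi(P_z).
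\]
Then $P_{(0,1)}=K$ and $P_{(1,0)}=L$. By Lemmas \ref{variation} and \ref{concave}, $G$ is $C^1$ and log-concave, and
\[
\partial_aG(z)=\int_{\Sn}w_+\,d\tC_\varphi(P_z,\cdot),\qquad\partial_bG(z)=\int_{\Sn}w_-\,d\tC_\varphi(P_z,\cdot).
\]

We claim that $\partial_aG$ is nondecreasing in $b$. Let $b<b'$, so that $P_{(a,b)}\subset P_{(a,b')}$. Let $x\in\partial P_{(a,b)}$ have a unique normal $u$, and suppose that $w_+(u)>0$. Then $w_-(u)=0$, and \eqref{contact} gives $x\cdot u=h_{(a,b)}(u)=h_{(a,b')}(u)$. So $x$ is a boundary point of the larger body, and $u$ is again its only normal. The claim now follows from \eqref{boundary}. In the same way, $\partial_bG$ is nondecreasing in $a$.

Since $\partial_aG(0,1)=m_1$ and $\partial_bG(1,0)=m_2$, this monotonicity and \eqref{masses} yield
\begin{equation}\label{edges}
\partial_aG(0,b)\le m_1\le\partial_aG(1,b),\qquad\partial_bG(a,0)\le m_2\le\partial_bG(a,1),\qquad a,b\in[0,1].
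\end{equation}

\textbf{Step 2.} Locate the critical minimum points.

Let $R=[a_0,a_1]\times[b_0,b_1]$ be a nondegenerate rectangle, and let $k_1,k_2>0$. We show that \emph{if $z$ minimizes $G-k_1a-k_2b$ on $R$ and $\nabla G(z)=(k_1,k_2)$, then $z=(a_0,b_0)$ or $z=(a_1,b_1)$.}

Otherwise, the line through $z$ with direction $(k_2,-k_1)$ contains a second point $z'$ of $R$. The derivative of $\log G$ along this line vanishes at $z$, so $G\le G(z)$ on the line by concavity. Minimality gives $G\ge G(z)$ on the segment $[z,z']$. Hence $G$ is constant on the segment, and $P_z=P_{z'}$ by Lemma \ref{concave}.

One coordinate of $z'$ is smaller than that of $z$, say the second. As $\partial_bG(z)>0$, some normal $u=\alpha_{P_z}(\theta)$ has $w_-(u)>0$. By \eqref{contact},
\[
h_{P_z}(u)=h_z(u)>h_{z'}(u)\ge h_{P_{z'}}(u),
\]
a contradiction. The first coordinate is treated in the same way, with $w_+$.

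\textbf{Step 3.} Reach a contradiction.

Let $J=G-m_1a-m_2b$. By \eqref{edges}, every minimum point of $J$ on $[0,1]^2$ is a critical point, even if it lies on the boundary. By Step 2, the minimum can be attained only at $(0,0)$ or $(1,1)$.

Suppose that it is attained at $(0,0)$. Then $J(1,0)>J(0,0)$ and $J(0,1)>J(0,0)$. So there are $a_*,b_*\in(0,1)$ and $\delta>0$ with
\[
\partial_aG(a_*,0)>m_1+\delta,\qquad\partial_bG(0,b_*)>m_2+\delta .
\]
By the monotonicity in Step 1 and \eqref{edges}, the function $J-\delta(a+b)$ has positive outward derivative on each of the four closed sides of $[0,a_*]\times[0,b_*]$. Its minimum on this rectangle is thus attained at an interior point, contrary to Step 2.

Suppose that it is attained at $(1,1)$. Then $J(0,1)>J(1,1)$ and $J(1,0)>J(1,1)$. So there are $a_*,b_*\in(0,1)$ and $0<\delta<\min\{m_1,m_2\}$ with
\[
\partial_aG(a_*,1)<m_1-\delta,\qquad\partial_bG(1,b_*)<m_2-\delta .
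\]
Now $J+\delta(a+b)$ has positive outward derivative on each side of $[a_*,1]\times[b_*,1]$, and Step 2 is contradicted again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}, sufficiency]
Let $K,L\in\Ke$ satisfy $\tC_\varphi(K,\cdot)=\tC_\varphi(L,\cdot)$.

If $\varphi$ is strictly increasing, geometric concavity gives $\varphi(0+)=0$, so $\varphi\in\Fn$. By Theorem \ref{nested}, we may assume that $K\subset L$. The total masses $\tV_\varphi(K)$ and $\tV_\varphi(L)$ agree, which forces $\rho_K=\rho_L$.

If $\varphi$ is strictly decreasing, the known comparison argument (cf.\ \cite{Zhao}) applies, and we recall it. Suppose that $U=\{\rho_K>\rho_L\}$ is not empty, and let $\eta=\{h_K>h_L\}$. By \eqref{contact}, we have $\alpha_K^{-1}(\eta)\subset U\subset\alpha_L^{-1}(\eta)$ up to null sets. Hence
\[
n\tC_\varphi(K,\eta)\le\int_U\varphi(\rho_K)\,d\theta<\int_U\varphi(\rho_L)\,d\theta\le n\tC_\varphi(L,\eta),
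\]
which is impossible. So $K\subset L$, and by symmetry $K=L$.
\end{proof}

\vskip 10pt
\section{\bf The non-uniqueness}
\vskip 5pt

For $\varphi(t)=t^q$ with $q>n$, non-uniqueness was proved in \cite{XiongYang} by a variational argument. The following construction needs no homogeneity.

\begin{lemma}\label{hexagon}
If $g$ is nondecreasing on some interval $(0,\delta)$, then there are two distinct congruent polytopes in $\Ke$, contained in $\delta B^n$, with the same measure $\tC_\varphi$.
\end{lemma}

\begin{proof}
Fix $0<b<a<\delta/\sqrt n$. For $a-b\le c\le a+b$, let
\[
P_c=\{(x_1,x_2):|x_1|\le a,\ |x_2|\le b,\ |x_1+x_2|\le c\}\times[-b,b]^{n-2}.
\]
Let $\gamma(r)$ be the integral of $g(\sqrt{r+|y|^2})$ over $y\in[-b,b]^{n-2}$, with $\gamma(r)=g(\sqrt r)$ if $n=2$. It is nondecreasing on $(0,a^2+b^2]$. By \eqref{boundary},
\[
\begin{aligned}
\Delta(c):={}&n\tC_\varphi(P_c,\{e_1\})-n\tC_\varphi(P_c,\{e_2\})\\
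={}&a\int_{-b}^{c-a}\gamma(a^2+s^2)\,ds-b\int_{-a}^{c-b}\gamma(b^2+s^2)\,ds .
\end{aligned}
\]
The first integral vanishes at $c=a-b$, so $\Delta(a-b)<0$. At the other endpoint,
\[
\Delta(a+b)=ab\int_{-1}^1\big(\gamma(a^2+b^2s^2)-\gamma(b^2+a^2s^2)\big)\,ds\ge0 .
\]
Hence $\Delta(c)=0$ for some $c$.

Let $\sigma$ be the reflection exchanging $x_1$ and $x_2$. It fixes all facet normals of $P_c$ other than $\pm e_1,\pm e_2$, and these four carry equal masses. Therefore $\tC_\varphi(\sigma P_c,\cdot)=\tC_\varphi(P_c,\cdot)$, whereas $h_{P_c}(e_1)=a\ne b=h_{\sigma P_c}(e_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}, necessity]
The measure $\tC_\varphi(rB^n,\cdot)$ has constant density $\varphi(r)/n$. So $\varphi$ must be injective, hence strictly monotone. The function $g$ is geometrically concave. If it were not strictly decreasing, it would be nondecreasing near $0$, and Lemma \ref{hexagon} would apply.
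\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Call $n$ \emph{good} if $\tC_{\varphi_n}$ is injective on $\Ke$. As above, $\varphi_n$ is then strictly monotone. Since $\varphi_n(2)>\varphi_n(1)$ for large $n$, there is $m$ such that $t^mg(t)$ is increasing. Fix a good $n\ge m+2$, and write $k=n-1$ and $\varphi=\varphi_n$. Then $\varphi$ is strictly increasing and $\varphi(0+)=0$.

\textbf{Step 1.} Find a monotone quantity on truncated double cones.

For $0<b\le a$, let
\[
D(a,b)=\{(y,z)\in\R^k\times\R:|z|\le b,\ |y|+|z|\le a\}.
\]
Its measure $\tC_\varphi$ is invariant under $O(k)\times O(1)$ and is carried by two orbits of this group. It is therefore determined by the mass $T$ of the two flat faces and the mass $S$ of the lateral surface. By \eqref{boundary},
\[
\begin{aligned}
T(a,b)&=\frac{2k\omega_k}{n}\,b\int_0^{a-b}t^{k-1}g\big(\sqrt{t^2+b^2}\big)\,dt,\\
S(a,b)&=\frac{2k\omega_k}{n}\,a\int_0^b(a-z)^{k-1}g\big(\sqrt{(a-z)^2+z^2}\big)\,dz .
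\end{aligned}
\]
The sum $S+T=\tV_\varphi(D(a,b))$ is continuous, is strictly increasing in each variable, and tends to $0$ as $b\to0$ with $a$ bounded.

Fix $0<a_1<a_2$. For small $\varepsilon>0$, there is $a_0<a_1$ with $\tV_\varphi(D(a_0,a_0))=\varepsilon$. For each $a\ge a_0$, there is a unique $b(a)\in(0,a]$ with $\tV_\varphi(D(a,b(a)))=\varepsilon$, and $b(a)$ is continuous in $a$. These bodies are distinct and have the same total mass. Since $n$ is good, the continuous function $a\mapsto T(a,b(a))$ is injective. It is nonnegative and vanishes at $a_0$, so it is increasing. Consequently,
\begin{equation}\label{ratio}
\frac ST\big(a_1,b(a_1)\big)>\frac ST\big(a_2,b(a_2)\big).
\end{equation}

\textbf{Step 2.} Let $\varepsilon\to0$, and then $n\to\infty$.

On bounded intervals, $g(t)\le Ct^{-m}$, and $k>m$. So $H_k(a)=\int_0^at^{k-1}g(t)\,dt$ is finite, and dominated convergence gives
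\[
\lim_{b\to0}\frac ST(a,b)=\frac{a^kg(a)}{H_k(a)}=\frac{aH_k'(a)}{H_k(a)} .
\]
As $\varepsilon\to0$, both $b(a_1)$ and $b(a_2)$ tend to $0$. By \eqref{ratio}, the function $aH_k'/H_k$ is nonincreasing. Thus $H_k$ is geometrically concave, and so is
\[
ka^{-k}H_k(a)=k\int_0^1s^{k-1}g(as)\,ds .
\]
Since $g$ is continuous and $g(as)\le s^{-m}g(a)$, the right side tends to $g(a)$ as $k\to\infty$. There are infinitely many good $n$, so $g$ is geometrically concave.
\end{proof}

\begin{remark}\label{spaceforms}
In the gnomonic model of an open hemisphere, and in the Klein model of hyperbolic space, convex bodies are Euclidean convex bodies and volume has density $(1\pm|x|^2)^{-(n+1)/2}$. The volume of the cone from the origin over $\nu_K^{-1}(\eta)$ is $\tC_\varphi(K,\eta)$, where
\[
\varphi(t)=n\int_0^ts^{n-1}(1\pm s^2)^{-\frac{n+1}2}\,ds,\qquad g(t)=n\int_0^1s^{n-1}(1\pm t^2s^2)^{-\frac{n+1}2}\,ds .
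\]
In the spherical case (upper sign), $\varphi$ is strictly increasing and $g$ is strictly decreasing. Moreover, $s\mapsto\varphi(e^s)$ is the distribution function of a log-concave density, so it is log-concave. By Theorem \ref{unique}, the spherical cone-volume measure determines symmetric convex bodies. In the hyperbolic case, $g$ is increasing on $(0,1)$, and Lemma \ref{hexagon}, which involves only small bodies, gives non-uniqueness.
\end{remark}

\vskip 10pt
\section{\bf The exact number of solutions}
\vskip 5pt

In this section, $p$, $g$ and $\varphi$ are as in Theorem \ref{count}. The function $-\log g$ is convex and strictly increasing. Hence $\varphi\in\Fn$, the function $x\mapsto g(|x|)$ is log-concave on $\R^n$, and $g$ decays at least exponentially. Put
\[
v_\infty=\frac1n\int_{\R^n}g(|x|)\,dx,\qquad
\Psi(t)=\begin{cases}(t^p-1)/p,&p>0,\\ \log t,&p=0.\end{cases}
\]
Let $\mathcal M$ be the set of finite even Borel measures on $\Sn$ not concentrated on a great subsphere, with the weak topology. For $\mu\in\mathcal M$, write
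\[
I_\mu(K)=\int_{\Sn}\Psi(h_K)\,d\mu .
\]

We first solve the problem up to a constant factor. The existence part is the standard variational argument; compare \cite{GHXY,HXZ,KL}.

\begin{lemma}\label{branch}
For $\mu\in\mathcal M$ and $0<v<v_\infty$, there is exactly one pair $K=K(\mu,v)\in\Ke$, $c=c(\mu,v)>0$ such that
\begin{equation}\label{normalized}
\tV_\Phi(K)=v,\qquad\tC_{p,\varphi}(K,\cdot)=c\mu .
\end{equation}
The body $K$ minimizes $I_\mu$ on $\{L\in\Ke:\tV_\Phi(L)=v\}$, and the pair is continuous in $(\mu,v)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Show that a solution is the only minimizer.

Let $K$ satisfy \eqref{normalized}, and let $L\in\Ke$ be another body with $\tV_\Phi(L)=v$. By Lemma \ref{concave}, the function $t\mapsto\log\tV_\Phi([h_K^{1-t}h_L^t])$ is concave and not constant on $[0,1]$. It has equal values at the endpoints, so its derivative at $0$ is positive. Since $\Psi(e^s)$ is convex in $s$, \eqref{firstvar} gives
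\[
I_\mu(L)-I_\mu(K)\ge\int_{\Sn}h_K^p\log\frac{h_L}{h_K}\,d\mu=\frac1c\int_{\Sn}\log\frac{h_L}{h_K}\,d\tC_\varphi(K,\cdot)>0 .
\]
In particular, \eqref{normalized} has at most one solution.

\textbf{Step 2.} Prove the existence.

By \eqref{volume}, a body $L\in\Ke$ with $\tV_\Phi(L)=v$ cannot lie in a very thin slab. So $h_L\ge r$ for some $r=r(v)>0$. Let
\[
\kappa=\min_{e\in\Sn}\int_{\Sn}|u\cdot e|\,d\mu(u)>0,\qquad\delta=\frac{\kappa}{2|\mu|}.
\]
Then $\mu(\{u:|u\cdot e|\ge\delta\})\ge\kappa/2$ for each $e\in\Sn$. If $Re\in L$ with $R\ge r/\delta$, it follows that
\begin{equation}\label{coercive}
I_\mu(L)\ge|\mu|\Psi(r)+\frac\kappa2\big(\Psi(\delta R)-\Psi(r)\big).
\end{equation}
Minimizing sequences are therefore bounded, and the Blaschke selection theorem provides a minimizer $K\in\Ke$.

Let $f$ be even and continuous. By Lemma \ref{variation} and the implicit function theorem, there is a $C^1$ function $s(t)$ near $0$ with
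\[
s(0)=0,\qquad\tV_\Phi([h_Ke^{tf+s(t)}])=v,\qquad s'(0)=-\frac1{\tV_\varphi(K)}\int_{\Sn}f\,d\tC_\varphi(K,\cdot).
\]
Since $h_{[h]}\le h$, the function $t\mapsto\int\Psi(h_Ke^{tf+s(t)})\,d\mu$ is minimal at $0$. Hence
\[
\int_{\Sn}\big(f+s'(0)\big)\,h_K^p\,d\mu=0 .
\]
As $f$ is arbitrary, the even measures $h_K^p\mu$ and $\tC_\varphi(K,\cdot)$ are proportional. This is \eqref{normalized}.

\textbf{Step 3.} Prove the continuity.

Let $(\mu_j,v_j)\to(\mu,v)$ in $\mathcal M\times(0,v_\infty)$, and put $K_j=K(\mu_j,v_j)$. Along this sequence, $r$, $\kappa$ and $\delta$ stay away from $0$. Comparison with balls bounds $I_{\mu_j}(K_j)$ from above. By \eqref{coercive}, the $K_j$ lie between two fixed balls. By Lemma \ref{variation}, every subsequential limit solves \eqref{normalized} for $(\mu,v)$. So $K_j\to K(\mu,v)$ by Step 1, and comparing total masses gives $c(\mu_j,v_j)\to c(\mu,v)$.
\end{proof}

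\begin{lemma}\label{subsolution}
Let $K_i=K(\mu,v_i)$ and $c_i=c(\mu,v_i)$ for $i=0,1$. Let $h_t$ be the support function of $K_t=(1-t)K_0+tK_1$. Then, for $0<t<1$,
\begin{equation}\label{sub}
\tC_{p,\varphi}(K_t,\cdot)\ge c_0^{1-t}c_1^t\Big(\frac{h_t}{h_0^{1-t}h_1^t}\Big)^{1-p}\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $F(K,u)$ be the face of $K$ with outer normal $u$. By \eqref{boundary},
\[
\tC_{p,\varphi}(K,\{u\})=\frac1n\,h_K(u)^{1-p}\int_{F(K,u)}g(|x|)\,d\Hn(x).
\]
We have $F(K_t,u)=(1-t)F(K_0,u)+tF(K_1,u)$, and $g(|x|)$ is log-concave. Lemma \ref{PL}, applied in $u^\perp$, shows that \eqref{sub} holds on the set $\{u\}$. This proves the lemma when $\mu$ has finite support.

In general, choose finitely supported $\mu_j\in\mathcal M$ converging to $\mu$. By Lemma \ref{branch}, the associated constants converge and the support functions converge uniformly. By Lemma \ref{variation}, the inequality \eqref{sub} passes to the limit.
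\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Write $K(v)=K(\mu,v)$, $c(v)=c(\mu,v)$ and $I(v)=I_\mu(K(v))$. By Lemma \ref{branch}, the solutions for $\tau\mu$ correspond bijectively to the roots of $c(v)=\tau$ in $(0,v_\infty)$. We determine the shape of the positive continuous function $c$.

\textbf{Step 1.} Show that $c$ tends to $0$ at both endpoints.

Surface area is monotone on convex bodies, so $\Hn(\partial K\cap rB^n)\le n\omega_nr^{n-1}$. Thus, for every $K\in\Ke$,
\[
\frac1n\int_{\partial K}g(|x|)\,d\Hn(x)\le C:=\omega_n\int_0^\infty r^{n-1}\,d(-g)(r)<\infty .
\]
By \eqref{boundary} and H\"older's inequality,
\[
c(v)|\mu|\le C^p\,\tV_\varphi(K(v))^{1-p}.
\]
The function $\Phi$ is strictly increasing, and $v_\infty=\omega_n\Phi(\infty)$. Hence $\rho_{K(v)}$ tends in measure to $0$ as $v\to0$, and to $\infty$ as $v\to v_\infty$. Since $\varphi$ is bounded and vanishes at $0$ and at $\infty$, we get $\tV_\varphi(K(v))\to0$ in both cases.

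\textbf{Step 2.} Show that $I'=1/c$.

For $0<s<v_\infty$, let $L(v,s)$ be the dilate of $K(v)$ at which $\tV_\Phi$ equals $s$. By \eqref{firstvar} with $f=1$,
\[
k(v,s):=\partial_sI_\mu(L(v,s))=\frac{1}{\tV_\varphi(L(v,s))}\int_{\Sn}h_{L(v,s)}^p\,d\mu .
\]
This function is continuous, and $k(v,v)=1/c(v)$ by \eqref{normalized}. Minimality gives $I(v')\le I_\mu(L(v,v'))$ and $I(v)\le I_\mu(L(v',v))$, that is,
\[
\int_v^{v'}k(v',s)\,ds\le I(v')-I(v)\le\int_v^{v'}k(v,s)\,ds .
\]
Letting $v'\to v$ proves the assertion.

\textbf{Step 3.} Compare two roots.

Suppose that $v_0<v_1$ and $c(v_0)=c(v_1)=\tau$. We claim that
\begin{equation}\label{key}
\int_{v_0}^{v_1}\Big(1-\frac{\tau}{c(v)}\Big)\,dv>0 .
\end{equation}
Use the notation of Lemma \ref{subsolution}. By Theorem \ref{nested}, $K_0\subset K_1$, so $h_1\ge h_0$. By Lemma \ref{inclusion}, $h_1>h_0$ on a set of positive $\mu$-measure. For $0<t<1$ we have $h_t\ge h_0^{1-t}h_1^t$, strictly on that set. Since $p<1$, \eqref{firstvar} and \eqref{sub} give
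\[
\begin{aligned}
\frac d{dt}\big(\tV_\Phi(K_t)-\tau I_\mu(K_t)\big)
&=\int_{\Sn}(h_1-h_0)\,h_t^{p-1}\,d\big(\tC_{p,\varphi}(K_t,\cdot)-\tau\mu\big)\\
&\ge\tau\int_{\Sn}(h_1-h_0)\,h_t^{p-1}\Big(\Big(\frac{h_t}{h_0^{1-t}h_1^t}\Big)^{1-p}-1\Big)\,d\mu>0 .
\end{aligned}
\]
Thus $v_1-\tau I(v_1)>v_0-\tau I(v_0)$. By Step 2, this is \eqref{key}.

\textbf{Step 4.} Count the roots.

Suppose that $c(v)<\tau<\min\{c(v'),c(v'')\}$ for some $v'<v<v''$ and some $\tau$. The component $(v_0,v_1)$ of $\{c<\tau\}$ containing $v$ then has $c(v_0)=c(v_1)=\tau$, and it violates \eqref{key}. So $c$ is quasi-concave. By \eqref{key} again, $c$ is not constant on any nondegenerate interval.

By Step 1, $c$ attains its maximum $\tau_*$ at some point $v_*$. The two properties just proved show that $c$ increases strictly from $0$ to $\tau_*$ on $(0,v_*]$ and decreases strictly to $0$ on $[v_*,v_\infty)$. Hence $c(v)=\tau$ has two roots for $0<\tau<\tau_*$, one for $\tau=\tau_*$, and none for $\tau>\tau_*$.
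\end{proof}

\end{document}
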